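\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\K}{\kappa}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\del}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Isospectral finiteness for simple polytopes\\ in hyperbolic and spherical space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Only finitely many closed hyperbolic surfaces can share a Laplace spectrum, by a theorem of McKean. We prove the corresponding statement for the Dirichlet spectrum of simple convex polytopes in $\HH^n$ and $\Sph^n$, in every dimension $n\ge3$ and with no genericity assumption. In particular, no simple polytope has a nontrivial isospectral deformation through convex polytopes. The proof rests on an exact formula, valid for all convex polytopes, which expresses the wave trace for small positive times as an alternating sum over the faces of the spectra of their links. The formula also shows that the spectrum determines the number of facets and the largest dihedral angle, and that it detects Coxeter polytopes.
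\end{abstract}

\section{Introduction}

Kac asked in 1966 \cite{Kac} whether a domain is determined by its Dirichlet eigenvalues. The answer is no, even for plane polygons \cite{GWW} and for convex polygons in the hyperbolic plane \cite{GW}. These examples leave open the \emph{finiteness problem}: can infinitely many shapes have the same spectrum, and can a shape be deformed without changing its spectrum? For closed surfaces, McKean \cite{McKean} proved finiteness in curvature $-1$, Guillemin and Kazhdan \cite{GK} excluded deformations in negative curvature, and Osgood, Phillips and Sarnak \cite{OPS} proved compactness in general. Much less is known when there is a boundary. Zelditch \cite[Problem 2]{Zelditch}, for instance, asks whether a billiard table with hyperbolic dynamics can be deformed isospectrally. Convex polytopes in $\HH^n$ are among the simplest negatively curved tables.

The existing results on polytopes are mostly two-dimensional. Euclidean triangles are determined by their spectra \cite{Durso,GM}. The heat invariants of spherical and hyperbolic polygons were computed by Watson \cite{SWatson} and U\c{c}ar \cite{Ucar}, and U\c{c}ar deduced that the spectrum determines the angles of such a polygon, hence determines triangles. In higher dimensions there are uniqueness theorems for analytic domains with symmetries \cite{HZ}, and the Selberg trace formula applies to polytopes which generate reflection groups, see \cite{AM}. For polytopes with arbitrary angles in dimension three or more we know of no earlier finiteness theorem, even for tetrahedra. Here we settle the problem for all simple polytopes, i.e.\ those in which exactly $n$ facets meet at each vertex.

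\begin{Thm}[Isospectral Finiteness for Simple Polytopes]\label{thm:main}
Let $X$ be $\HH^n$ or $\Sph^n$, $n\ge3$. Up to congruence, only finitely many simple polytopes in $X$ have a given Dirichlet spectrum. Every continuous isospectral family of convex polytopes which contains a simple polytope consists of congruent polytopes.

If $P$ has no obtuse dihedral angle, then up to congruence only finitely many convex polytopes, simple or not, are isospectral to $P$. If $P$ is a Coxeter polytope, then so are all of these.
\end{Thm}

For arbitrary convex polytopes we show that the spectrum determines the number of facets, the largest dihedral angle, and the number of times that angle occurs. In $\HH^3$ we also exclude deformations of non-simple polyhedra which preserve the combinatorial type, under an explicit non-resonance condition. We do not know whether Theorem \ref{thm:main} holds with the word `simple' removed.

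The two-dimensional method does not extend directly. It reads the angles from the infinitely many heat invariants of a corner. In dimension three all the edges together contribute essentially one number, and the contribution of a vertex depends on the spectrum of a spherical polygon, which cannot be computed. Our approach is to keep these unknown spectra and to identify exactly which combination of them can be heard. The answer is the signed sum, over all faces, of the spectra of the links of the tangent cones. This is the first main step. It uses Cheeger's functional calculus on cones \cite{Cheeger,CT}, a conformal map which compares curved cones with flat ones, and a decomposition of kernels along faces in the spirit of Arthur's truncation \cite{Arthur}. The second step controls the cancellation in the signed sum. By domain monotonicity, a face of high codimension can only interfere with a dihedral angle smaller than all of its own. The angles can therefore be recovered in decreasing order, up to finitely many choices.

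In \S\ref{sec:geom} we review the geometry of polytopes and state the trace formula. The analysis on cones is carried out in \S\ref{sec:cones}, and the formula is proved in \S\ref{sec:trace}. The last section contains the applications to the inverse problem.

\section{Geometry of polytopes}\label{sec:geom}

Throughout, $n\ge3$ and $\K=\pm1$. We write $\sn,\cs$ for $\sin,\cos$ when $\K=1$ and for $\sinh,\cosh$ when $\K=-1$. Give $\RR^{n+1}$ the quadratic form $\ip xx=\K x_0^2+x_1^2+\dots+x_n^2$, and let $X=\{\ip xx=\K\}$, with $x_0>0$ if $\K=-1$.

\subsection*{Faces and tangent cones}

A \emph{convex polytope} is a compact set with nonempty interior of the form
\[
P=\{x\in X:\ \ip x{e_i}\le0,\ i=1,\dots,f\},\qquad \ip{e_i}{e_i}=1,
\]
where no inequality is redundant. When $\K=1$ we require it to lie in an open hemisphere. The distance $\rho$ from $x\in X$ to the hyperplane $e_i^\perp$ satisfies $\sn\rho=|\ip x{e_i}|$.

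Faces are nonempty, and $P$ itself counts as a face. A \emph{ridge} is a face $R$ of codimension two. Its dihedral angle is $\alpha_R\in(0,\pi)$, and we set
\[
\gamma_R=\pi/\alpha_R>1 .
\]
We call $P$ a \emph{Coxeter polytope} if every $\gamma_R$ is an integer.

For a face $F$, let $I(F)=\{i: F\subset e_i^\perp\}$, and let $N_F$ be the span of the $e_i$, $i\in I(F)$. This is a Euclidean space of dimension $\codim F$. The orthogonal projection of $x\in\RR^{n+1}$ to $N_F$ is denoted $x_F$. The cone
\[
C_F=\{y\in N_F:\ \ip y{e_i}\le0,\ i\in I(F)\}
\]
contains no line, and its faces correspond to the faces $G\supseteq F$ of $P$. The \emph{tangent cone} along $F$ is $T_F=\RR^{\dim F}\times C_F$. For any $p\in F$ we identify it with the set of $v\in T_pX=p^\perp$ such that $\ip v{e_i}\le0$ for $i\in I(F)$.

Suppose that $P$ is simple. Then any two facets containing $F$ meet along a ridge $R\supseteq F$, and the product of their normals is $-\cos\alpha_R$. Hence \emph{the cone $T_F$ is determined up to isometry by the dihedral angles at the ridges containing $F$}.

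\subsection*{Angle sums and rigidity}

We need two classical facts. For faces $F\subseteq G$, let $a(F,G)$ be the interior angle of $G$ along $F$, normalized so that $a(G,G)=1$. The first fact is the angle sum relation of Poincar\'e and Sommerville, see \cite{AVS,McMullen}.

\begin{Prop}\label{pr:angle}
If $G$ is a convex polytope of dimension $k$ and curvature $\K$, then
\[
\sum_{F\subseteq G}(-1)^{\dim F}a(F,G)=
\begin{cases}
2\K^{k/2}\vol(G)/\vol(\Sph^k)& \text{if $k$ is even},\\
0& \text{if $k$ is odd}.
\end{cases}
\]
Here $\vol$ is $k$-dimensional volume, and a point has volume $1$.
\end{Prop}

\begin{Prop}\label{pr:rigid}
A combinatorial equivalence between two simple polytopes in $X$ which preserves the dihedral angles is induced by an isometry.
\end{Prop}

\begin{proof}
Let $n=3$. The polar duals have triangular faces, with side lengths $\pi-\alpha_R$, so corresponding faces are congruent. In $\Sph^3$ we apply Cauchy's rigidity theorem to these duals. In $\HH^3$ we apply the theorem of Hodgson and Rivin \cite{HR} that a compact convex polyhedron is determined by the intrinsic metric of its polar dual.

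If $n>3$, the facets are simple polytopes whose dihedral angles are determined by the tangent cones of codimension three. By induction, corresponding facets are congruent. Place the two polytopes so that one pair of facets coincides and both lie on the same side of it. Since the dihedral angles agree, the adjacent facets coincide too, and continuing in this way so do all facets.
\end{proof}

\subsection*{The degree series}

The \emph{link} $\Omega_F$ is the interior of $T_F\cap\Sph^{n-1}$. Write its Dirichlet eigenvalues, with multiplicity, as $d_j(d_j+n-2)$ with $d_j\ge0$. We call the $d_j$ the \emph{degrees} of $F$. They are the degrees of the homogeneous harmonic functions on $T_F$ which vanish on its boundary.

\begin{Def}
For $0<q<1$ let $D_F(q)=\sum_j q^{d_j}$. The \emph{degree series} of $P$ is
\[
h_P(q)=\sum_F(-1)^{\codim F}D_F(q).
\]
\end{Def}

The exponents which occur form a closed discrete subset of $[0,\infty)$, so the function $h_P$ determines the coefficient of each power $q^d$.

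\begin{Prop}\label{pr:degrees}
\begin{itemize}
\item[(a)] $D_P=(1+q)/(1-q)^{n-1}$, and $D_F=q/(1-q)^{n-1}$ if $F$ is a facet.
\item[(b)] The smallest degree of a ridge $R$ is $\gamma_R$, and it has multiplicity one.
\item[(c)] If $\codim F\ge3$, every degree of $F$ is strictly larger than $\gamma_R$ for every ridge $R\supset F$.
\end{itemize}
\end{Prop}

\begin{proof}
The series in (a) count all harmonic polynomials and those which are odd in one variable. For (b), in polar coordinates $(\rho,\theta)$ on $C_R$ the harmonic function $\rho^{\gamma_R}\sin(\gamma_R\theta)$ is positive on $\Omega_R$, so it restricts to the ground state. In (c), $\Omega_F$ is contained in the connected domain $\Omega_R$ and misses an open subset of it, so its first eigenvalue is strictly larger.
\end{proof}

Let $\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $P$, and put
\[
\omega_j=\sqrt{\lambda_j+\K(n-1)^2/4}>0 .
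\]
Define a real analytic function $\Theta_P$ on $(0,\infty)$ by
\begin{equation}\label{eq:Theta}
\Theta_P\big(\sinh^2(\tau/2)\big)=(-1)^n\,\frac{e^{-(n-2)\tau/2}\,h_P(e^{-\tau})}{2\sinh\tau},\qquad\tau>0 .
\end{equation}
Everything in this paper follows from the next result, in which $P$ need not be simple.

\begin{Thm}\label{thm:trace}
For every convex polytope $P\subset X$, the function $\Theta_P$ extends meromorphically to a neighbourhood of $0$. There is an $\epsilon>0$ such that, as distributions on $0<t<\epsilon$,
\begin{equation}\label{eq:trace}
\sum_j\cos(t\omega_j)=\cs(t/2)\;\Theta_P\big(-\K\sn^2(t/2)\big).
\end{equation}
In particular, isospectral convex polytopes have the same degree series.
\end{Thm}

In the hyperbolic case the right side of \eqref{eq:trace} is simply
\[
(-1)^n\,\frac{e^{-(n-2)t/2}\,h_P(e^{-t})}{4\sinh(t/2)} .
\]

\section{Some spectral theory on cones}\label{sec:cones}

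\subsection*{Kernels}

If $U$ is an open subset of $X$, let $L_U$ be the Dirichlet Laplacian of $U$ plus the constant $\K(n-1)^2/4$. If $U\subset\RR^n$, let $L_U$ be the Dirichlet Laplacian itself. In all cases $L_U\ge0$. For an even Schwartz function $g$, the kernel of $g(\sqrt{L_U})$ is smooth on $U\times U$. We denote its restriction to the diagonal, extended by zero outside $U$, by $K_U[g]$. For a closed set we use the same notation, applied to its interior.

Two standard properties will be used. First, the whole kernel is bounded by
\begin{equation}\label{eq:bound}
C\|g\|,\qquad \|g\|=\sup_\lambda\,(1+\lambda^2)^n|g(\lambda)|,
\end{equation}
with $C$ independent of $U$. Indeed, the Dirichlet heat kernel is dominated by that of the whole space, so $(1+L_U)^{-n/2}$ is uniformly bounded from $L^2$ to $L^\infty$.

Second, there is finite propagation speed \cite{CGT}. If the Fourier transform $\hat g$ is supported in $[-a,a]$, and if $U$ and $U'$ agree near the closed ball of radius $a$ about $x$, then $K_U[g](x)=K_{U'}[g](x)$.

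\subsection*{Curved and flat cones}

To a function $\psi\in C_c^\infty((0,\frac12))$ we associate the two even Schwartz functions
\begin{equation}\label{eq:fg}
f_\psi(\lambda)=\int\psi(t)\,\frac{\sin t\lambda}{\lambda}\,dt,\qquad
g_\psi(\lambda)=\int\psi(t)\,\frac{\sin\big(2\sn(t/2)\lambda\big)}{\lambda}\,dt .
\end{equation}
If $\psi$ is supported in $(0,\epsilon)$, then $\hat f_\psi$ is supported in $[-\epsilon,\epsilon]$ and $\hat g_\psi$ in $[-2\epsilon,2\epsilon]$. For a face $F$, let
\[
\widetilde T_F=\{x\in X:\ \ip x{e_i}\le0,\ i\in I(F)\}.
\]
This is a curved cone over $\Omega_F$, with apex at any point of $F$.

\begin{Prop}\label{pr:conformal}
Let $p\in F$, let $\theta\in\Omega_F\subset T_pX$, and let $0<r<1$. Then
\[
K_{\widetilde T_F}[f_\psi]\big(\cs(r)\,p+\sn(r)\,\theta\big)=K_{T_F}[g_\psi]\big(\sn(r)\,\theta\big).
\]
\end{Prop}

\begin{proof}
Let $\phi_j$ be an orthonormal basis of Dirichlet eigenfunctions on $\Omega_F$, and put $\nu_j=d_j+(n-2)/2\ge\frac12$. Expand in the $\phi_j$, and conjugate by $\sn(r)^{(n-1)/2}$ on the curved cone and by $R^{(n-1)/2}$ on the flat one, where $R$ is the flat radial variable. The two operators $L$ become the direct sums, over $\nu=\nu_j$, of the Friedrichs extensions of
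\[
A_\nu=-\del_r^2+\frac{\nu^2-\frac14}{\sn^2r}
\qquad\text{and}\qquad
A^0_\nu=-\del_R^2+\frac{\nu^2-\frac14}{R^2}.
\]
The kernels on the cones are bounded and continuous. For fixed radial variables they are therefore determined by their matrix elements in the basis $\phi_j$. So it suffices to prove, for the continuous radial kernels, that
\begin{equation}\label{eq:radial}
f_\psi\big(\sqrt{A_\nu}\big)(r,r)=g_\psi\big(\sqrt{A_\nu^0}\big)(\sn r,\sn r).
\end{equation}

By Cheeger and Taylor \cite{CT}, for $T>0$ the kernel of $\sin(T\sqrt{A^0_\nu})/\sqrt{A^0_\nu}$ is $\Phi_\nu(\xi)$, where
\[
\xi=1-\frac{T^2-(R-R')^2}{2RR'},\qquad
\Phi_\nu(\xi)=\begin{cases}0,&\xi>1,\\[2pt] \frac12P_{\nu-1/2}(\xi),&|\xi|<1,\\[2pt] \frac1\pi\cos(\pi\nu)\,Q_{\nu-1/2}(-\xi),&\xi<-1,\end{cases}
\]
and $P_{\nu-1/2}$, $Q_{\nu-1/2}$ are Legendre functions. We only use that $\Phi_\nu$ is smooth apart from jumps and a logarithmic singularity at $\xi=\pm1$.

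On $|t|+|r|<\pi$ define $\Psi(t,r)=(T,R)$ by
\[
T\pm R=\frac{\sn((t\pm r)/2)}{\cs((t\pm r)/2)},\qquad\text{so that}\qquad
R=\frac{\sn r}{2\cs(\frac{t+r}2)\cs(\frac{t-r}2)} .
\]
This map preserves the causal order, and
\[
\frac{dT^2-dR^2}{R^2}=\frac{dt^2-dr^2}{\sn^2r}.
\]
It therefore carries $\sn^2r\,(\del_t^2+A_\nu)$ to $R^2(\del_T^2+A_\nu^0)$, and $dt\,dr/\sn^2r$ to $dT\,dR/R^2$.

Let $\varphi$ be smooth with compact support in $\{|t|<\frac12,\ 0<r<1\}$. Let $W$ be the forward solution of
\[
R^2(\del_T^2+A^0_\nu)W=(\varphi\sn^2r)\circ\Psi^{-1}.
\]
The Hankel transform shows that $W$ is $R^{\nu+1/2}$ times a smooth function of $(T,R^2)$. Now $T$ is even in $r$, while $R$ is odd in $r$ with $R/r>0$. Hence $w=W\circ\Psi$ is $r^{\nu+1/2}$ times a smooth function of $(t,r^2)$. For $|t|\le\frac12$ it vanishes near $r=2$, and we extend it by zero for $r\ge2$. Then $w$ is a smooth curve in the domain of $A_\nu$, it vanishes near $t=-\frac12$, and it satisfies $(\del_t^2+A_\nu)w=\varphi$. So it is the solution given by Duhamel's formula.

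Since $\varphi$ is arbitrary, the kernel of $\sin(t\sqrt{A_\nu})/\sqrt{A_\nu}$ for $t,r,r'\in(0,1)$ is again $\Phi_\nu(\xi)$, where $\xi$ is computed from the images under $\Psi$ of two points whose time difference is $t$. The subtraction formula for $\sn$ gives
\[
\xi=1-\frac{2\sn\frac{t+r-r'}2\,\sn\frac{t-r+r'}2}{\sn r\,\sn r'} .
\]
Because $\del_t\xi\ne0$, the integral $\int\psi(t)\Phi_\nu(\xi)\,dt$ is continuous in $(r,r')$, and the same holds in the flat case. When $r=r'$, the value of $\xi$ is the flat one for $T=2\sn(t/2)$ and $R=R'=\sn r$. This is \eqref{eq:radial}.
\end{proof}

\subsection*{Decomposition along the faces}

Fix an even Schwartz function $g$. The function $K_{T_F}[g]$ is invariant under translations of $\RR^{\dim F}$, so it defines a function $k_F$ on $N_F$. We separate from it the parts which come from larger faces.

For $J\subseteq\{1,\dots,f\}$, let $\chi_J$ be the indicator function of the set of $x\in\RR^{n+1}$ with $\ip x{e_i}\le0$ for all $i\in J$. Define functions $u_F=u_F[g]$ on $N_F$, by induction on $\codim F$, through
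\begin{equation}\label{eq:u}
k_F(x_F)=\sum_{G\supseteq F}u_G(x_G)\,\chi_{I(F)}(x-x_G),\qquad x\in\RR^{n+1}.
\end{equation}
This makes sense because both sides depend only on $x_F$ and the term $G=F$ is $u_F(x_F)$. Each $u_F$ is linear in $g$, and $|u_F|\le C\|g\|$ by \eqref{eq:bound}. If $g^\sigma(\lambda)=g(\sigma\lambda)$ with $\sigma>0$, then by dilation
\begin{equation}\label{eq:scale}
u_F[g^\sigma](y)=\sigma^{-n}u_F[g](y/\sigma).
\end{equation}

Choose $M\ge1$ such that $|\ip y{e_i}|\le M|y|$ for all $i$, all faces $G$ and all $y\in N_G$. The following lemma will be applied twice.

\begin{Lem}\label{lem:local}
Let $\mathcal G$ be a set of faces such that $I(G)\subseteq J$ for all $G\in\mathcal G$. Suppose that $u_G(y)=0$ whenever $G\in\mathcal G$ and $M|y|>\delta$. Set
\[
S(x)=\sum_{G\in\mathcal G}u_G(x_G)\,\chi_J(x-x_G).
\]
\begin{itemize}
\item[(a)] If $\ip x{e_i}>\delta$ for some $i\in J$, then $S(x)=0$.
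\item[(b)] Let $F'$ be a face such that $\mathcal G$ contains every $G\supseteq F'$. If $\ip x{e_i}<-\delta$ for all $i\in J\setminus I(F')$, then $S(x)=k_{F'}(x_{F'})$.
\end{itemize}
\end{Lem}

\begin{proof}
Only the terms with $u_G(x_G)\neq0$ matter, and for these $|\ip{x_G}{e_i}|\le\delta$ for all $i$. In case (a), $\ip{x-x_G}{e_i}>0$ for some $i\in J$, so all these terms vanish.

In case (b), for $i\in I(G)$ we have $\ip x{e_i}=\ip{x_G}{e_i}\ge-\delta$. Hence $I(G)\subseteq I(F')$, that is, $G\supseteq F'$. Moreover $\ip{x-x_G}{e_i}<0$ for $i\in J\setminus I(F')$, so $\chi_J$ may be replaced by $\chi_{I(F')}$. What remains is the right side of \eqref{eq:u} for $F'$.
\end{proof}

\begin{Prop}\label{pr:support}
There is a constant $c\ge1$, depending only on $P$, such that if $\hat g$ is supported in $[-a,a]$, then every $u_F[g]$ vanishes for $|y|>ca$.
\end{Prop}

\begin{proof}
We use induction on $\codim F$; there is nothing to prove for $F=P$, since $N_P=\{0\}$. Suppose that the assertion holds for all $G\supsetneq F$ with a constant $c'\ge1$, and let $\delta=Mc'a$.

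We claim that there is a constant $C$, independent of $\delta$, such that every $y\in N_F$ with $|y|>C\delta$ has one of the following properties:
\begin{itemize}
\item[(a)] $\ip y{e_i}>\delta$ for some $i\in I(F)$;
\item[(b)] for some face $F'\supsetneq F$, $\ip y{e_i}<-\delta$ for all $i\in I(F)\setminus I(F')$.
\end{itemize}
If not, there are pairs $(y_m,\delta_m)$ with neither property and with $\delta_m/|y_m|\to0$. A subsequence of $y_m/|y_m|$ converges to a unit vector $y_\infty\in C_F$. This vector lies in the relative interior of a nonzero face of $C_F$, which corresponds to a face $F'\supsetneq F$. Then $\ip{y_\infty}{e_i}<0$ for $i\in I(F)\setminus I(F')$, so (b) holds for large $m$. This contradiction proves the claim.

In case (a), $k_F(y)=0$. In case (b), $k_F(y)=k_{F'}(y_{F'})$ by finite propagation speed, since $\delta\ge a$. By Lemma \ref{lem:local}, with $J=I(F)$ and $\mathcal G=\{G\supsetneq F\}$, the terms $G\ne F$ in \eqref{eq:u} add up to the same value in each case. Therefore $u_F(y)=0$.
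\end{proof}

For general $g$ and $|y|\ge1$, let $a=|y|/2c$. Use a cutoff function to split $\hat g$ into a part supported in $[-a,a]$ and a part supported in $\{|T|\ge a/2\}$. The first part does not contribute to $u_F[g](y)$, so \eqref{eq:bound} gives
\begin{equation}\label{eq:decay}
|u_F[g](y)|\le C\sum_{j\le2n}\int_{|T|\ge|y|/4c}|\hat g^{(j)}(T)|\,dT,\qquad|y|\ge1 .
\end{equation}

\subsection*{Moments}

Let $g_0(\lambda)=e^{-\lambda^2}$. By \eqref{eq:decay}, $u_G[g_0]$ has Gaussian decay. The function
\[
V_G(s)=\int_{N_G}u_G[g_0](y)\,e^{-s|y|^2}\,dy
\]
is therefore holomorphic in a half-plane $\operatorname{Re}s>-s_0$ with $s_0>0$, and near $0$
\[
V_G(s)=\sum_{m\ge0}\frac{v_{G,m}}{m!}(-s)^m,\qquad v_{G,m}=\int_{N_G} u_G[g_0](y)\,|y|^{2m}\,dy .
\]
These numbers determine the moments for every other $g$.

\begin{Prop}\label{pr:moments}
Let $k=\dim G$ and $b=(1-k)/2$. For $g_\psi$ as in \eqref{eq:fg},
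\[
\int_{N_G}u_G[g_\psi](y)\,|y|^{2m}\,dy=\frac{\sqrt\pi\;v_{G,m}}{\Gamma(b+m+1)}\int\psi(t)\,\sn(t/2)^{2(b+m)}\,dt .
\]
\end{Prop}

\begin{proof}
By \eqref{eq:bound} and \eqref{eq:decay}, $g\mapsto\int u_G[g]\,|y|^{2m}dy$ defines an even tempered distribution on $\RR$. By \eqref{eq:scale}, its value is multiplied by $\sigma^{-z}$ when $g$ is replaced by $g^\sigma$, where $z=k-2m$. The even distributions with a given homogeneity form a one-dimensional space \cite[Chapter I, \S3]{GS}. Here that space is spanned by
\[
\Lambda_z(g)=\frac2{\Gamma(z/2)}\int_0^\infty g(\lambda)\,\lambda^{z-1}\,d\lambda,
\]
which is continued to an entire function of $z$. Since $\Lambda_z(g_0)=1$, our distribution is $v_{G,m}\Lambda_z$.

For $0<z<1$ and $T>0$, the duplication and reflection formul\ae\ give
\[
\frac2{\Gamma(z/2)}\int_0^\infty\sin(T\lambda)\,\lambda^{z-2}\,d\lambda=\frac{\sqrt\pi\,(T/2)^{1-z}}{\Gamma((3-z)/2)} .
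\]
Put $T=2\sn(t/2)$ and integrate against $\psi$. Both sides of the resulting identity are entire in $z$, so it holds at $z=k-2m$, where $1-z=2(b+m)$.
\end{proof}

\section{Proof of Theorem \ref{thm:trace}}\label{sec:trace}

We express both sides of \eqref{eq:trace} in terms of the functions $V_G$. In each sum over $G$ below, $k=\dim G$ and $b=(1-k)/2$.

\subsection*{The sum over the tangent cones}

The heat kernel of $T_F$ at time one is given on the diagonal by \cite{Cheeger}
\[
K_{T_F}[g_0](R\theta)=\tfrac12R^{2-n}e^{-R^2/2}\sum_jI_{\nu_j}(R^2/2)\,\phi_j(\theta)^2 .
\]
Let $s=\sinh^2(\tau/2)>0$, so that $1+2s=\cosh\tau$. Multiply by $e^{-sR^2}$ and integrate over $T_F$. All terms are positive, and $\int_0^\infty e^{-u\cosh\tau}I_\nu(u)\,du=e^{-\nu\tau}/\sinh\tau$, see \cite[\S13.2]{Watson}. Thus
\[
\int_{T_F}K_{T_F}[g_0](v)\,e^{-s|v|^2}\,dv=\frac{1}{2\sinh\tau}\sum_je^{-\nu_j\tau}=\frac{e^{-(n-2)\tau/2}D_F(e^{-\tau})}{2\sinh\tau}.
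\]

We can also compute this integral from \eqref{eq:u}, applied to $v\in T_pX$. In the term indexed by $G$, split $v$ into $v_G$ and the vector $v-v_G$, which is tangent to the span of $G$. The factor $\chi_{I(F)}(v-v_G)$ confines the latter to the tangent cone of $G$ along $F$. So the same integral equals
\[
\sum_{G\supseteq F}a(F,G)\,(\pi/s)^{k/2}\,V_G(s).
\]

Now multiply by $(-1)^{\dim F}$, sum over $F$, and use \eqref{eq:Theta} and Proposition \ref{pr:angle}. For even $k$ we have
\[
\frac{2\pi^{k/2}}{\vol(\Sph^k)}=\frac{\Gamma((k+1)/2)}{\sqrt\pi}=(-1)^{k/2}\frac{\sqrt\pi}{\Gamma(b)} .
\]
We obtain
\begin{equation}\label{eq:ThetaV}
\Theta_P(s)=\sum_{G:\ k\text{ even}}\frac{\sqrt\pi\,\vol(G)}{\Gamma(b)}\Big(\frac{-\K}{s}\Big)^{k/2}V_G(s).
\end{equation}
Only integer powers of $s$ appear, so $\Theta_P$ is meromorphic near $s=0$.

\subsection*{The wave trace of the polytope}

Let $\psi$ be supported in $(0,\epsilon)$, write $u_G=u_G[g_\psi]$, and put $\delta=2Mc\epsilon$. By Proposition \ref{pr:support}, $u_G(y)=0$ when $M|y|>\delta$. If $\epsilon$ is small enough, then $\delta<1$ and each $x\in X$ has one of the following properties:
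\begin{itemize}
\item[(a)] $\ip x{e_i}>\delta$ for some $i$;
\item[(b)] there is a face $F$ at distance less than $1$ from $x$ such that $\ip x{e_i}<-\delta$ for all $i\notin I(F)$.
\end{itemize}
Otherwise there would be points $x_m$ with neither property for values $\delta_m\to0$. Since $P$ is compact, a subsequence would converge to a point of $P$. That point lies in the relative interior of some face $F$, and then (b) holds for large $m$.

In case (a), $K_P[f_\psi](x)=0$. In case (b), the hyperplanes $e_i^\perp$ with $i\notin I(F)$ are at distance greater than $\epsilon$ from $x$, because $\sn\epsilon\le2\epsilon\le\delta$. Finite propagation speed gives $K_P[f_\psi](x)=K_{\widetilde T_F}[f_\psi](x)$. Write $x=\cs(r)p+\sn(r)\theta$ with $p\in F$ and $r<1$. Since $p_F=0$, Proposition \ref{pr:conformal} shows that this value is $k_F(x_F)$, outside a set of $x$ of measure zero.

We apply Lemma \ref{lem:local} with $J=\{1,\dots,f\}$ and with $\mathcal G$ the set of all faces. In both cases it gives
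\begin{equation}\label{eq:KP}
K_P[f_\psi](x)=\sum_Gu_G(x_G)\,\chi_J(x-x_G)\qquad\text{for almost every }x\in X .
\end{equation}

To integrate the term indexed by $G$, use the coordinates
\[
x=\sqrt{1-\K|y|^2}\;z+y,\qquad y\in N_G,\quad|y|<1,\quad z\in X\cap N_G^\perp .
\]
The volume element is $(1-\K|y|^2)^{-b}\,dz\,dy$, and $\chi_J(x-x_G)=1$ exactly when $z\in G$. Integrating \eqref{eq:KP} therefore gives
\[
\sum_jf_\psi(\omega_j)=\sum_G\vol(G)\int_{N_G}u_G(y)\,(1-\K|y|^2)^{-b}\,dy .
\]

On the support of $u_G$ we have the uniformly convergent expansion
\[
(1-\K|y|^2)^{-b}=\sum_m\frac{(b)_m}{m!}\K^m|y|^{2m},\qquad(b)_m=b(b+1)\cdots(b+m-1).
\]
We insert this and apply Proposition \ref{pr:moments}. Since $\psi$ is arbitrary, it follows that on $(0,\epsilon)$
\[
\sum_j\frac{\sin t\omega_j}{\omega_j}
=\sum_G\sqrt\pi\,\vol(G)\sum_{m\ge0}\frac{(b)_m}{\Gamma(b+m+1)}\,\frac{\K^mv_{G,m}}{m!}\,\sn(t/2)^{2(b+m)} .
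\]
After decreasing $\epsilon$, the series on the right converge locally uniformly and can be differentiated term by term. This is because $V_G$ is holomorphic near $0$ and the factors $(b)_m/\Gamma(b+m+1)$ are bounded.

Differentiate in $t$ and use the identity $(b)_m(b+m)/\Gamma(b+m+1)=1/\Gamma(b)$, which holds for all $b$. The result is
\[
\sum_j\cos t\omega_j=\cs(t/2)\sum_G\frac{\sqrt\pi\,\vol(G)}{\Gamma(b)}\,\sn(t/2)^{-k}\;V_G\big(-\K\sn^2(t/2)\big).
\]
The faces of odd dimension drop out, since $1/\Gamma(b)=0$ for them. Comparison with \eqref{eq:ThetaV} now proves \eqref{eq:trace}.

Finally, suppose that $P$ and $Q$ are isospectral. By \eqref{eq:trace}, the meromorphic functions $\Theta_P$ and $\Theta_Q$ agree on an interval with endpoint $0$. They then agree near $0$, and by analyticity on all of $(0,\infty)$. So $h_P=h_Q$. \qed

\section{Isospectral finiteness}

We come back to the theorem stated in the introduction.

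\setcounter{Thm}{0}
\begin{Thm}
Let $X$ be $\HH^n$ or $\Sph^n$, $n\ge3$. Up to congruence, only finitely many simple polytopes in $X$ have a given Dirichlet spectrum. Every continuous isospectral family of convex polytopes which contains a simple polytope consists of congruent polytopes.

If $P$ has no obtuse dihedral angle, then up to congruence only finitely many convex polytopes, simple or not, are isospectral to $P$. If $P$ is a Coxeter polytope, then so are all of these.
\end{Thm}
\setcounter{Thm}{2}

Continuity refers to the Hausdorff topology. By Theorem \ref{thm:trace}, the problem is to see how much of a polytope can be read from its degree series.

\subsection*{The first terms of the degree series}

\begin{Prop}\label{pr:first}
The Dirichlet spectrum of any convex polytope $P\subset X$ determines the number of its facets, its largest dihedral angle, and the number of ridges with that angle.
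\end{Prop}

\begin{proof}
By Proposition \ref{pr:degrees}, all degrees of the faces of codimension at least two exceed $1$, and the coefficient of $q$ in $h_P$ is $n-f$. So the spectrum determines $f$. Subtracting the known terms for $P$ and its facets, we see that it also determines
\[
h'_P=\sum_{\codim F\ge2}(-1)^{\codim F}D_F .
\]
By parts (b) and (c) of the same proposition, the lowest power in $h'_P$ is $q^{\min\gamma_R}$. Its coefficient is the number of ridges at which the minimum is attained.
\end{proof}

\subsection*{Simple polytopes}

Beyond the first term, the contribution of a ridge may be cancelled by that of a face of odd codimension. The next proposition shows that this creates only a finite ambiguity.

\begin{Prop}\label{pr:order}
Let $P$ and $Q$ be isospectral simple polytopes with a given combinatorial equivalence. Suppose that the ridges can be numbered $R_1,\dots,R_N$ so that the dihedral angles are nonincreasing both in $P$ and in $Q$. Then $P$ and $Q$ are congruent.
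\end{Prop}

\begin{proof}
Let $\gamma_1\le\dots\le\gamma_N$ and $\gamma'_1\le\dots\le\gamma'_N$ be the numbers $\gamma_R$ for $P$ and for $Q$. Suppose that they first differ at the index $r$, say with $\gamma_r<\gamma'_r$. We compute the coefficient of $q^{\gamma_r}$ in $h'_P-h'_Q$, which must be zero.

Consider first a face $F$ which lies in no $R_i$ with $i\ge r$. The angles at the ridges containing $F$ are the same in the two polytopes. Since these are simple, the two tangent cones along $F$ are isometric, and their contributions cancel.

Now let $F$ lie in some $R_i$ with $i\ge r$. In $Q$, every degree of $F$ is at least $\gamma'_i\ge\gamma'_r>\gamma_r$. In $P$, every degree of $F$ is at least $\gamma_i\ge\gamma_r$. By Proposition \ref{pr:degrees}, the value $\gamma_r$ occurs only if $F=R_i$ and $\gamma_i=\gamma_r$, and then it occurs once.

The coefficient is therefore the number of $i\ge r$ with $\gamma_i=\gamma_r$, which is positive. This contradiction shows that all the dihedral angles agree, and Proposition \ref{pr:rigid} applies.
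\end{proof}

Fix a spectrum. By Proposition \ref{pr:first} the polytopes with this spectrum all have the same number $f$ of facets, so they fall into finitely many combinatorial types. By Proposition \ref{pr:order}, a simple type with $N$ ridges contains at most $N!$ congruence classes of them. This proves the first assertion of Theorem \ref{thm:main}, with a bound depending only on $f$.

Next let $P$ be simple, and let $Q_m\to P$ be convex polytopes isospectral to $P$. Each $Q_m$ has $f$ facets. Along a subsequence their bounding half-spaces converge, and the intersection of the $f$ limits is $P$. So the limits are exactly the bounding half-spaces of $P$. A small perturbation of the facets of a simple polytope is again simple, and hence $Q_m$ is simple for all large $m$.

The $Q_m$ then lie in finitely many congruence classes. Each class is closed, so $Q_m$ is congruent to $P$ for large $m$. Thus, in a continuous isospectral family containing $P$, the set of parameters at which the polytope is congruent to $P$ is both open and closed. This proves the second assertion.

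\subsection*{Non-obtuse and Coxeter polytopes}

Suppose that $P$ has no obtuse dihedral angle, and let $Q$ be any convex polytope isospectral to $P$. By Proposition \ref{pr:first}, $Q$ has no obtuse dihedral angle either. Such polytopes are simple \cite{AVS}, so the first assertion leaves finitely many possibilities for $Q$.

If all the ridges containing a face $F$ have integer $\gamma_R$, then $T_F$ is a chamber of a finite reflection group. The Dirichlet eigenfunctions of $\Omega_F$ extend by odd reflection to spherical harmonics, so all degrees of $F$ are integers. Hence if $P$ is a Coxeter polytope, then $h'_Q=h'_P$ involves only integer powers of $q$.

Suppose that some $\gamma_R$ of $Q$ is not an integer, and let $\gamma$ be the smallest such value. A face with a non-integer degree lies in a ridge $R$ whose $\gamma_R$ is not an integer, so that $\gamma_R\ge\gamma$. By Proposition \ref{pr:degrees}, the only contributions to $q^\gamma$ in $h'_Q$ come from the ridges with $\gamma_R=\gamma$, and they are positive. This is a contradiction. So $Q$ is a Coxeter polytope, and the proof of Theorem \ref{thm:main} is finished. \qed

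\begin{Rem}
Let $P\subset\HH^n$ be a Coxeter polytope, let $W(q)$ be the growth series of its reflection group, and let $W_F(q)$ be that of the stabilizer of $F$. Counting skew-invariant harmonic polynomials gives $D_F=(1-q^2)(1-q)^{-n}/W_F(q^{-1})$. Steinberg's formula \cite{Steinberg} then yields the identity of rational functions
\[
h_P(q)=\frac{1-q^2}{(1-q)^n\,W(q)} .
\]
The degree series thus extends the reciprocal of the growth series to polytopes which do not tile.
\end{Rem}

\subsection*{Polyhedra which are not simple}

Theorem \ref{thm:trace} holds for all convex polytopes, but the proof of Proposition \ref{pr:order} does not. A cone with four or more edges can flex while its dihedral angles stay fixed, and its degrees might then cancel those of a moving edge elsewhere. In $\HH^3$, such a coincidence is the only possible source of isospectral deformations within a combinatorial type.

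\begin{Thm}
Let $P\subset\HH^3$ be a convex polyhedron such that none of the numbers $\gamma_R$ is a degree of a vertex of $P$. Then every polyhedron of the same combinatorial type which is isospectral to $P$ and sufficiently close to $P$ is congruent to it.
\end{Thm}

\begin{proof}
The Dirichlet eigenvalues of a convex spherical polygon depend continuously on the polygon, so the hypothesis also holds for every nearby $Q$ of the same type. Each $\gamma_R(Q)$ is then an exponent with positive coefficient in $h'_Q$. If $Q$ is isospectral to $P$, then $h'_Q=h'_P$. The exponents of $h'_P$ form a discrete set, so $\gamma_R(Q)=\gamma_R(P)$ for all $R$ once $Q$ is close enough to $P$.

Mazzeo and Montcouquiol \cite[Theorem 1]{MM} proved that every infinitesimal deformation of a convex hyperbolic polyhedron which preserves its dihedral angles is trivial. Consequently the angles determine the polyhedron locally within its combinatorial type, see Montcouquiol \cite{Montcouquiol}; a global version has been obtained by Li and Xiang \cite{LX}. Hence $Q$ is congruent to $P$.
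\end{proof}

By Proposition \ref{pr:degrees}, the hypothesis holds whenever each vertex lies on an edge with the smallest dihedral angle. This includes the regular octahedra and icosahedra. Whether an arbitrary convex polytope is isospectral to only finitely many others remains open.

\begin{thebibliography}{99}

\bibitem{AVS} D.~V. Alekseevskij, E.~B. Vinberg and A.~S. Solodovnikov, Geometry of spaces of constant curvature, in \emph{Geometry II}, Encyclopaedia Math. Sci. 29, Springer, 1993.

\bibitem{Arthur} J. Arthur, A trace formula for reductive groups I, \emph{Duke Math. J.} 45 (1978).

\bibitem{AM} R. Aurich and J. Marklof, Trace formulae for three-dimensional hyperbolic lattices and application to a strongly chaotic tetrahedral billiard, \emph{Physica D} 92 (1996).

\bibitem{Cheeger} J. Cheeger, Spectral geometry of singular Riemannian spaces, \emph{J. Differential Geom.} 18 (1983).

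\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, \emph{J. Differential Geom.} 17 (1982).

\bibitem{CT} J. Cheeger and M. Taylor, On the diffraction of waves by conical singularities I, \emph{Comm. Pure Appl. Math.} 35 (1982).

\bibitem{Durso} C. Durso, \emph{On the inverse spectral problem for polygonal domains}, Ph.D. thesis, MIT, 1988.

\bibitem{GS} I.~M. Gel'fand and G.~E. Shilov, \emph{Generalized Functions}, Vol.~1, Academic Press, 1964.

\bibitem{GW} C. Gordon and D. Webb, Isospectral convex domains in the hyperbolic plane, \emph{Proc. Amer. Math. Soc.} 120 (1994).

\bibitem{GWW} C. Gordon, D. Webb and S. Wolpert, Isospectral plane domains and surfaces via Riemannian orbifolds, \emph{Invent. Math.} 110 (1992).

\bibitem{GM} D. Grieser and S. Maronna, Hearing the shape of a triangle, \emph{Notices Amer. Math. Soc.} 60 (2013).

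\bibitem{GK} V. Guillemin and D. Kazhdan, Some inverse spectral results for negatively curved 2-manifolds, \emph{Topology} 19 (1980).

\bibitem{HZ} H. Hezari and S. Zelditch, Inverse spectral problem for analytic $(\mathbb Z/2\mathbb Z)^n$-symmetric domains in $\RR^n$, \emph{Geom. Funct. Anal.} 20 (2010).

\bibitem{HR} C. Hodgson and I. Rivin, A characterization of compact convex polyhedra in hyperbolic 3-space, \emph{Invent. Math.} 111 (1993).

\bibitem{Kac} M. Kac, Can one hear the shape of a drum?, \emph{Amer. Math. Monthly} 73 (1966).

\bibitem{LX} S. Li and X. Xiang, Global dihedral rigidity of compact convex polyhedra in hyperbolic three-space, arXiv:2612.26694.

\bibitem{MM} R. Mazzeo and G. Montcouquiol, Infinitesimal rigidity of cone-manifolds and the Stoker problem for hyperbolic and Euclidean polyhedra, \emph{J. Differential Geom.} 87 (2011).

\bibitem{McKean} H.~P. McKean, Selberg's trace formula as applied to a compact Riemann surface, \emph{Comm. Pure Appl. Math.} 25 (1972).

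\bibitem{McMullen} P. McMullen, Angle-sum relations for polyhedral sets, \emph{Mathematika} 33 (1986).

\bibitem{Montcouquiol} G. Montcouquiol, Deformations of hyperbolic convex polyhedra and cone-3-manifolds, \emph{Geom. Dedicata} 166 (2013).

\bibitem{OPS} B. Osgood, R. Phillips and P. Sarnak, Compact isospectral sets of surfaces, \emph{J. Funct. Anal.} 80 (1988).

\bibitem{Steinberg} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80, 1968.

\bibitem{Ucar} E. U\c{c}ar, \emph{Spectral invariants for polygons and orbisurfaces}, Ph.D. thesis, Humboldt-Universit\"at zu Berlin, 2017, arXiv:1711.03405.

\bibitem{Watson} G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{SWatson} S. Watson, The trace function expansion for spherical polygons, \emph{New Zealand J. Math.} 34 (2005).

\bibitem{Zelditch} S. Zelditch, Survey of the inverse spectral problem, \emph{Notices of the ICCM}, arXiv:1504.02000.

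\end{thebibliography}

\end{document}
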